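\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bo}{\mathrm{O}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\amax}{\alpha^{\mathrm{max}}}
\newcommand{\asec}{\alpha^{\mathrm{sec}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Absolute Continuity and Fourier Decay of Fixed Points]{Absolute Continuity and Optimal Fourier Decay for Solutions to Stochastic Fixed Point Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

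\begin{abstract}
We study systems of linear stochastic fixed point equations in $\R^d$ with random, possibly singular matrix coefficients. If the ranges of the matrices span $\R^d$ and the equation branches in every direction with positive probability, then every solution that is not carried by a hyperplane is absolutely continuous. No bound and no moment condition is needed. We also give a criterion for smooth densities, and a bound on the characteristic functions that is optimal up to a constant in the exponent. It yields analytic densities for the limiting path lengths of split trees and entire densities for the limits of large P\'olya urns.
\end{abstract}

\maketitle

\section{Introduction}

Limit laws of recursive algorithms, random trees and urn models are often known only through a distributional equation. The standard example is R\"osler's equation for Quicksort \cite{Ro91}. Whether such a law has a density, and how regular the density is, must then be read off from the equation. We consider $\R^d$-valued random variables $X_1,\ldots,X_m$ with
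\begin{align}\label{DE}\tag{DE}
X_r\stackrel{d}{=}\sum_{j=1}^\infty A_{r,j}X^{(j)}_{\ell_r(j)}+b_r,\qquad r\in[m]:=\{1,\ldots,m\}.
\end{align}
The following conventions apply to this equation and to all its special cases:
\begin{itemize}
\item the maps $\ell_r:\N\to[m]$ are deterministic, the $A_{r,j}$ are random $d\times d$ matrices, and the $b_r$ are random vectors;
\item the $X^{(j)}_{\ell_r(j)}$ are copies of $X_{\ell_r(j)}$, independent of each other and of $((A_{r,j})_{j\ge1},b_r)$;
\item the series converges almost surely.
\end{itemize}

Leckey \cite[Theorem 3.3]{Le19} proved that the $X_r$ have bounded $\mathcal C^\infty$ densities under five conditions, which we recall in Section \ref{sec:prelim}. They require in particular that all matrices have norm at most one, that one of them has a uniformly bounded inverse, and that the inverse of a second one has a finite moment. We weaken these hypotheses and strengthen the conclusion.

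Our first result, Theorem \ref{thm:ac}, shows that the existence of a density needs no quantitative hypothesis at all. Only the kernels of the matrices $A_{r,j}^T$ enter. The second, Theorem \ref{thm:smooth}, gives the full conclusion of Leckey's theorem under one further condition, which is also necessary for positive solutions of homogeneous scalar equations with boundedly many summands. The third, Theorem \ref{thm:rate}, goes beyond $\mathcal C^\infty$. Roughly, if a function $H$ satisfies $\sum_jH(A_{r,j}^Tt)\ge H(t)$ up to an error with exponential tails, then the characteristic functions are bounded by $\exp(-cH)$. Proposition \ref{prop:opt} shows that this is optimal apart from the value of $c$.

The closest earlier results, besides \cite{Le19}, concern the following classes of equations.
\begin{itemize}
\item {\bf Smoothing equations.} Let $m=1$ and $b_1=0$. For nonnegative scalar weights, absolute continuity was studied by Biggins and Grey \cite{BG79} and Liu \cite{Liu01}. Liu \cite{Liu99} also obtained decay rates of exponential type for equal weights. Damek and Mentemeier \cite{DM18} treat complex weights $T_1,\ldots,T_N$ without negative moments. They assume $\E[N^2]<\infty$ and $\E[N\sum_j\log_+|T_j|]<\infty$, in addition to the hypotheses under which the solutions are classified. Mei and Liu \cite[Theorem 1.4]{ML25} treat nonnegative, possibly singular matrices. Our conditions \eqref{B1} and \eqref{B2} are the first half of their condition C7. They also assume $\E[N]<\infty$, a spectral condition, a uniform negative moment, and a support containing $d$ independent rays. Theorem \ref{thm:ac} needs none of these additional assumptions, and it allows signs, several types, infinitely many summands and an arbitrary $b_r$.
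\item {\bf Quicksort and split trees.} The Quicksort limit has a Schwartz density by Fill and Janson \cite{FJ00}. Zacharovas \cite{Za16} proved that its characteristic function decays exponentially, so that the density is analytic. For general split trees, \cite{Le19} gives Schwartz densities under a tail condition on the split vector. We obtain analytic densities without that condition, and show that the Fourier decay is exactly of exponential order.
\item {\bf P\'olya urns.} The limits of large urns have densities \cite{CMP15,Ma18}, and these are smooth \cite{Le19}. For the limit of the elephant random walk, which corresponds to a symmetric two-color urn with random replacement, Pemmasani \cite[Appendix D]{Pe26} showed by a barrier argument that the density is entire. We obtain entire densities for all large discrete time urns treated in \cite{Le19}, and the exact decay exponent for two colors and deterministic replacement.
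\end{itemize}

Section \ref{sec:prelim} fixes the notation. The results are stated in Section \ref{sec:main}, applied in Section \ref{sec:appl} and proved in Section \ref{sec:proofs}. Section \ref{sec:concl} explains why the remaining hypotheses cannot be dropped.

\section{Preliminaries and Notation}\label{sec:prelim}

We write $\|\cdot\|$ for the Euclidean norm, $\Sph$ for the unit sphere of $\R^d$, $x_+:=\max(x,0)$ and $x\wedge y:=\min(x,y)$. We identify $\C$ with $\R^2$. The characteristic function of $X_r$ is $\phi_r(t):=\E[\exp(i\langle t,X_r\rangle)]$, and
\[
\psi(x):=\max_{r\in[m]}\sup_{\|t\|\ge x}|\phi_r(t)|,\qquad x\ge0.
\]

\begin{defn}
A random vector is \emph{full} if its law is not concentrated on an affine hyperplane. A solution to \eqref{DE} is full if each of $X_1,\ldots,X_m$ is full. A \emph{Schwartz density} is a $\mathcal C^\infty$ density which, together with each of its derivatives, decays faster than every power of $\|x\|^{-1}$.
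\end{defn}

Let $X$ have characteristic function $\phi$. We use two standard consequences of Fourier inversion.
\begin{itemize}
\item[(F1)] If $|\phi(t)|=\bo(\|t\|^{-\eta})$ for all $\eta>0$, then $X$ has a bounded density $f\in\mathcal C^\infty(\R^d)$. It is a Schwartz density if and only if all moments of $X$ are finite; see \cite[Lemma 3.9]{Le19} for the nontrivial direction.
\item[(F2)] If $|\phi(t)|=\bo(\exp(-c\|t\|^\gamma))$ with $c,\gamma>0$, then $f$ is in the Gevrey class of order $1/\gamma$: its derivatives of order $n$ are bounded by $C^{n+1}(n!)^{1/\gamma}$. For $\gamma=1$, $f$ extends holomorphically to $\{z\in\C^d:\|\operatorname{Im}z\|<c\}$. For $\gamma>1$, it extends to an entire function of order at most $\gamma/(\gamma-1)$.
\end{itemize}

For comparison we list the hypotheses of \cite[Theorem 3.3]{Le19}. Let $\alpha_{r,j}$ be the least singular value of $A_{r,j}$, and let $\amax_r\ge\asec_r$ be the two largest terms of $(\alpha_{r,j})_{j\ge1}$. The hypotheses are that, for all $r$ and some $a,C,\nu>0$:
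\begin{itemize}
\item[(A1)] $\amax_r\ge a$ almost surely;
\item[(A2)] $\Prob(\asec_r\le x)\le Cx^\nu$ for all $x>0$;
\item[(A3)] almost surely, all $A_{r,j}$ have operator norm at most $1$;
\item[(A4)] $X_r$ is full;
\item[(A5)] with positive probability, some $A_{r,j}$ has all its singular values in $(0,1)$.
\end{itemize}

\section{Main Results}\label{sec:main}

Let $X_1,\ldots,X_m$ solve \eqref{DE}. For $t\in\R^d$ put
\[
N_r(t):=\#\{j:A_{r,j}^Tt\ne0\},\qquad M_r(t):=\sup_{j\ge1}\|A_{r,j}^Tt\|,\qquad J_r(t):=\{j:\|A_{r,j}^Tt\|\ge1\}.
\]

\begin{defn}
Conditions \eqref{B1}--\eqref{B3} hold if, for every $r\in[m]$,
\begin{flalign}
&\text{almost surely, }N_r(t)\ge1\text{ for all }t\ne0\text{ simultaneously},&\label{B1}\tag{B1}\\
&\Prob(N_r(t)\ge2)>0\text{ for each }t\neq0,&\label{B2}\tag{B2}\\
&X_r\text{ is full}.&\label{B3}\tag{B3}
\end{flalign}
\end{defn}

Condition \eqref{B1} says that the ranges of $A_{r,1},A_{r,2},\ldots$ together span $\R^d$. None of the matrices has to be invertible. For real or complex scalar weights, \eqref{B1} and \eqref{B2} say that there is almost surely at least one nonzero weight, and with positive probability more than one.

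\begin{thm}\label{thm:ac}
Under \eqref{B1}--\eqref{B3}, the law of each $X_r$ is absolutely continuous with respect to Lebesgue measure on $\R^d$.
\end{thm}

Smoothness depends on one more condition, which has a parameter $\eta>0$:
\begin{equation}\label{B4}\tag{B4}
\begin{gathered}
\text{for every $r\in[m]$, the family $(M_r(\theta)^{-\eta})_{\theta\in\Sph}$ is uniformly integrable,}\\
\text{and }\ \E\big[M_r(\theta)^{-\eta}\Ind_{\{N_r(\theta)=1\}}\big]<1\ \text{ for each }\theta\in\Sph.
\end{gathered}
\end{equation}

\begin{thm}\label{thm:smooth}
Assume \eqref{B1}--\eqref{B3}. If \eqref{B4} holds for $\eta$, then $|\phi_r(t)|=\bo(\|t\|^{-\eta})$ for all $r\in[m]$. If \eqref{B4} holds for every $\eta>0$, then each $X_r$ has a bounded density in $\mathcal C^\infty(\R^d)$, which is a Schwartz density if and only if all moments of $X_r$ are finite.
\end{thm}

\begin{rem}\label{rem:compare}
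Condition \eqref{B4} holds for every $\eta$ if $N_r(\theta)\ge2$ almost surely for each $\theta\in\Sph$ and $\sup_\theta\E[M_r(\theta)^{-\eta}]<\infty$ for every $\eta$. Since $M_r(\theta)\ge\amax_r$, all hypotheses of Theorem \ref{thm:smooth} are met if $X_r$ is full, $\asec_r>0$ almost surely, and $\amax_r$ has finite negative moments of all orders. Thus the theorem contains \cite[Theorem 3.3]{Le19}. It relaxes (A1) to a moment condition, reduces (A2) to $\asec_r>0$, and omits (A3) and (A5).
\end{rem}

\begin{defn}
Let $H_1,\ldots,H_m:\R^d\to[0,\infty)$ be Borel functions that are bounded on bounded sets, and put
\[
\Delta_r(t):=\Big(H_r(t)-\sum_{j\in J_r(t)}H_{\ell_r(j)}(A_{r,j}^Tt)\Big)_+.
\]
We call $(H_r)_{r\in[m]}$ \emph{admissible} if $\max_r\sup_t\E[\exp(\delta\Delta_r(t))]<\infty$ for some $\delta>0$.
\end{defn}

Admissibility involves neither $b_r$ nor the solution.

\begin{thm}\label{thm:rate}
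Assume \eqref{B1}--\eqref{B3} and let $(H_r)_{r\in[m]}$ be admissible. Then there is $c>0$ such that
\[
|\phi_r(t)|\le\exp(-cH_r(t))\qquad\text{for all }r\in[m]\text{ and }\|t\|\ge1.
\]
\end{thm}

\begin{cor}\label{cor:rates}
{\rm(a)} Under {\rm(A1)}, {\rm(A2)} and {\rm(A4)} there is $c>0$ such that $|\phi_r(t)|\le\exp(-c\log^2\|t\|)$ for $\|t\|\ge1$.

{\rm(b)} Assume \eqref{B1}--\eqref{B3}. Let $H:\R^d\to[0,\infty)$ be continuous, and let $K_r$ be $\N$-valued random variables with a finite exponential moment. Suppose that, for all $r$ and $t$,
\begin{align}\label{eq:conserve}
\sum_{j\le K_r}H(A_{r,j}^Tt)\ge H(t)\quad\text{almost surely}.
\end{align}
Then there is $c>0$ such that $|\phi_r(t)|\le\exp(-cH(t))$ for $\|t\|\ge1$. In particular, if \eqref{eq:conserve} holds for $H(t)=\|t\|^\gamma$, then the densities are Gevrey of order $1/\gamma$. They are real analytic if $\gamma=1$ and entire if $\gamma>1$.
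\end{cor}

The next proposition shows in which sense these results are sharp.

\begin{prop}\label{prop:opt}
In {\rm(a)} and {\rm(b)} assume \eqref{B1}--\eqref{B3}, that $b_r=0$, and that $A_{r,j}=0$ for all $j$ greater than some constant $K$.

{\rm(a)} If all $\phi_r$ are positive, then $(-\log\phi_r)_{r\in[m]}$ is admissible.

{\rm(b)} Let $m=d=1$, $A_{1,j}\ge0$ and $X_1>0$ almost surely. Then $X_1$ has a density in $\mathcal C^\infty(\R)$ if and only if \eqref{B4} holds for every $\eta>0$.

{\rm(c)} There is an equation with $m=d=1$ and a solution for which {\rm(A1)--(A5)} hold and $\phi_1(t)\ge\exp(-C\log^2t)$ for some $C$ and all $t\ge2$.
\end{prop}

\begin{rem}
Fix matrices as in (a), and suppose that the homogeneous equation has a full solution with positive characteristic functions $\phi_r^*$. By (a) and Theorem \ref{thm:rate}, every full solution with the same matrices and any $b_r$ satisfies $|\phi_r(t)|\le\phi_r^*(t)^c$ for some $c>0$ and all $\|t\|\ge1$. Up to the value of $c$, no bound in terms of the matrices alone can be better.

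Such solutions are common. For $m=d=1$ one can multiply a standard normal variable by an independent $\sqrt W$, where $W\ge0$ is a nonzero solution of $W\stackrel d=\sum_jA_{1,j}^2W^{(j)}$. By \cite[Theorem 1]{DL83}, such a $W$ exists if the weights are bounded and $\E[\sum_jA_{1,j}^2]\le1$.
\end{rem}

All three theorems rely on the following statement.

\begin{prop}\label{prop:RL}
Under \eqref{B1}--\eqref{B3}, $\psi(1)<1$ and $\psi(x)\to0$ as $x\to\infty$.
\end{prop}

Its proof follows a scheme of Doney \cite{Do72} and Liu \cite{Liu01}, also used in \cite{Le19}. As in \cite{DM18}, we apply it to an iterate of \eqref{DE}. The scheme needs sufficiently many contracting coefficients, which those papers secure by assumption. We show that the mere existence of a full solution provides them (Lemma \ref{lem:contract}).

For Theorem \ref{thm:ac} we do not estimate $\phi_r$ or its derivatives any further. Instead we remove an event of small probability from the tree of iterated coefficients and show that the remaining part of the law has a density. Theorem \ref{thm:rate} follows by comparing $|\phi_r|$ with $q\exp(-cH_r)$ for a constant $q<1$. Each branching produces an extra factor $q$, which compensates for the loss $\Delta_r$.

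\section{Applications}\label{sec:appl}

\noindent{\bf 1. Smoothing Equations.} Let $T_1,T_2,\ldots$ and $B$ be complex random variables, and let $N\le\infty$ be the number of nonzero $T_j$. If $N\ge1$ almost surely and $\Prob(N\ge2)>0$, then by Theorem \ref{thm:ac} every solution of
\[
X\stackrel d=\sum_{j\ge1}T_jX^{(j)}+B
\]
that is not concentrated on a line has a density on $\C$. For real coefficients, every nonconstant real solution has a density on $\R$. In particular, the moment conditions of \cite{DM18} quoted in the introduction are not needed for the absolute continuity of limits of Biggins martingales with complex parameter.

For singular matrices we also get smoothness. Suppose that there are finitely many summands, that the matrices take finitely many values, and that always $N_r(t)\ge2$ for $t\ne0$. By compactness there is $\varepsilon>0$ such that, for all $\theta\in\Sph$, at least two of the $\|A_{r,j}^T\theta\|$ exceed $\varepsilon$. Hence \eqref{eq:conserve} holds with $H(t)=\|t\|^\gamma$ for small $\gamma>0$, and every full solution has Gevrey densities. This covers the example with three matrices of rank one for which absolute continuity is proved in \cite[Section 1.3]{ML25}.

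\medskip
\noindent{\bf 2. Path Length in Split Trees.} Let $(V_1,\ldots,V_b)$ be a random probability vector with $\Prob(\max_jV_j<1)>0$. Put $\mathcal H:=-\sum_jV_j\log V_j$ and $\mu:=\E[\mathcal H]>0$, and assume that $\mathcal H$ is not almost surely constant. The normalized path length of the corresponding split tree converges in law to a solution of
\begin{align}\label{eq:split}
X\stackrel d=\sum_{j=1}^bV_jX^{(j)}+1-\frac{\mathcal H}\mu
\end{align}
whose moment generating function is finite everywhere \cite{NR99,BH12}.

\begin{thm}\label{thm:split}
Let $X$ solve \eqref{eq:split}, with characteristic function $\phi$, and let
\[
\rho:=\liminf_{|t|\to\infty}\frac{-\log|\phi(t)|}{|t|}.
\]
Then $\rho>0$, so $X$ has a real analytic density. If $\E[e^{-sX}]<\infty$ for all $s>0$, as is the case for the limiting path length, then
\[
\rho\le\frac\pi2\Big(\frac1\mu-\frac1{\log b}\Big).
\]
\end{thm}

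\begin{proof}
A constant solution would force $\mathcal H=\mu$ almost surely. So \eqref{B1}--\eqref{B3} hold, and Corollary \ref{cor:rates}(b) with $H(t)=|t|$ gives $\rho>0$.

For the upper bound we first estimate $F(z):=\E[e^{-zX}]$ on the positive axis, adapting an argument of Janson \cite{Ja15} for Quicksort. Since $\mathcal H\le\log b$ and $\mathcal H$ is not constant, we have $\kappa:=1/\mu-1/\log b>0$ and $\Prob(\mathcal H=\log b)<1$. By dominated convergence there are $K>1$ and $s_0>0$ with
\[
K^{b-1}\E\big[e^{-s(1-\mathcal H/\log b)}\big]<1\qquad\text{for }s\ge s_0.
\]
The function $G(s):=F(s)\exp(-\kappa s\log s-as)$ is continuous on $[0,\infty)$, and $G(0)=1$. Choose $a\ge0$ so large that $G<K$ on $[0,s_0]$. By \eqref{eq:split},
\[
G(s)=\E\Big[e^{-s(1-\mathcal H/\log b)}\prod_{j=1}^bG(V_js)\Big].
\]
At a smallest $s$ with $G(s)=K$, the right side would be less than $K$. Hence $G<K$ everywhere.

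Suppose that $\rho>\kappa'\pi/2$ for some $\kappa'>\kappa$. The function $\tilde F(z):=F(z)\exp(-\kappa'z\log z)$ is holomorphic in the right half-plane and continuous on its closure. For $z=x+iy$ with $x\ge0$, the bound $|F(z)|\le F(x)$ gives
\[
|\tilde F(z)|\le K\exp\big(-(\kappa'-\kappa)x\log|z|+ax+\kappa'\pi|y|/2\big).
\]
Moreover, $|\tilde F(iy)|=|\phi(y)|e^{\kappa'\pi|y|/2}$ is bounded by a constant $C$. Thus, for each $A>0$, the function $\tilde F(z)e^{Az}$ is of exponential type and is bounded on the imaginary axis and on the positive axis. By the Phragm\'en--Lindel\"of principle it is bounded in both quadrants, and therefore bounded by $C$ in the half-plane. Letting $A\to\infty$ gives $F(1)=0$, which is false.
\end{proof}

\begin{rem}
Quicksort is the case $(V_1,V_2)=(U,1-U)$ with $U$ uniform on $[0,1]$. Here $\rho>0$ is the theorem of Zacharovas \cite{Za16}. We can locate the rate explicitly:
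\[
\frac1{32}\le\rho\le\frac\pi2\Big(2-\frac1{\log2}\Big)<0.876.
\]
For the lower bound put $h(t):=|\phi(t)|e^{t/32}$ and $g(t):=2t^{-1/2}e^{t/32}$ for $t>0$. Since $|\phi(t)|\le2t^{-1/2}$ by \cite[Theorem 2.1]{FJ00}, we have $h\le g$. The function $g$ is convex, and its values at $4,8,16,32$ are less than $1.14$, $0.91$, $0.83$, $0.97$, respectively. Also $h\le1.14$ on $[0,4]$. Hence $h<1$ on $[16,32]$, and the trapezoidal rule gives $\int_0^{16}h<16$. By \eqref{eq:split},
\[
h(t)\le\frac2t\int_0^{t/2}h(s)h(t-s)\,ds.
\]
At a smallest $t>32$ with $h(t)=1$, the right side would be less than $1$. So $|\phi(t)|\le e^{-|t|/32}$ for $|t|\ge16$.
\end{rem}

The first part of the proof of Theorem \ref{thm:split} uses the additive term only to see that the solution is full. Two further limits have coefficients $U$ and $1-U$ and are full (see \cite[Section 4]{Le19}): the path length of random recursive trees, and the joint limit of key comparisons and key exchanges in Quicksort \cite{Ne01}. Both therefore have real analytic densities, the second on $\R^2$.

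\medskip
\noindent{\bf 3. Wiener Index of Split Trees.} The joint limit $(W,X)$ of Wiener index and path length \cite{Mu11} solves \eqref{DE} with $m=1$, $d=2$ and
\begin{align}\label{eq:wiener}
A_{1,j}=\begin{pmatrix}V_j^2&V_j(1-V_j)\\0&V_j\end{pmatrix}\quad\text{for }j\le b,\qquad A_{1,j}=0\quad\text{for }j>b.
\end{align}
It is shown to be full in the proof of \cite[Theorem 4.12]{Le19}, under the hypotheses of that theorem. Here it pays to use a function $H$ that is not radial.

\begin{thm}
Assume $\Prob(\max_jV_j<1)>0$, and let $(W,X)$ be a full solution with coefficients \eqref{eq:wiener}. Then, for some $c>0$,
\[
\big|\E[e^{i(t_1W+t_2X)}]\big|\le\exp\big(-c|t_1|^{1/2}-c|t_1+t_2|\big),\qquad\|t\|\ge1.
\]
In particular, $W$ has a real analytic density, and the joint density is Gevrey of order $2$.
\end{thm}

\begin{proof}
The matrix $A_{1,j}$ is invertible if $V_j>0$, so \eqref{B1} and \eqref{B2} hold. The vector $A_{1,j}^Tt$ has first coordinate $V_j^2t_1$ and coordinate sum $V_j(t_1+t_2)$. Thus $H(t):=|t_1|^{1/2}+|t_1+t_2|$ satisfies $H(A_{1,j}^Tt)=V_jH(t)$, and Corollary \ref{cor:rates}(b) applies. The last claims follow from (F2), since $H(t_1,0)\ge|t_1|$ and $H(t)\ge\|t\|^{1/2}/2$ for $\|t\|\ge1$.
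\end{proof}

\noindent{\bf 4. Large P\'olya Urns.} The urns in \cite[Section 4]{Le19} are two-color urns with deterministic or random replacement \cite{KN14}, and balanced urns with more colors \cite{Ma18}. Their limits are full solutions of systems of the form
\begin{align}\label{eq:urn}
X_r\stackrel d=\sum_{j=1}^K\big(D^{(r)}_j\big)^\lambda X^{(j)}_{\ell_r(j)}+b_r,\qquad r\in[m].
\end{align}
Here $\sigma:=\operatorname{Re}\lambda\in(1/2,1)$, $0^\lambda:=0$, and $D^{(r)}$ is a random probability vector with at least two positive entries. The $X_r$ take values in $\R$ if $\lambda$ is real, and in $\C=\R^2$ otherwise.

For the deterministic two-color urn, the replacement matrix $(\xi_{i,j})$ has nonnegative integer entries and row sums $S$, with $\xi_{1,2}\xi_{2,1}>0$ and $\lambda=(\xi_{1,1}-\xi_{2,1})/S>1/2$. Let $B_n$ be the number of balls of color $1$ after $n$ draws, starting from one ball of color $r$. Then $X_r$ is the almost sure limit of $(B_n-\E[B_n])/n^\lambda$.

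\begin{thm}
Every full solution of \eqref{eq:urn} satisfies $|\phi_r(t)|\le\exp(-c\|t\|^{1/\sigma})$ for some $c>0$ and all $\|t\|\ge1$. Its densities extend to entire functions on $\C^d$ of order at most $1/(1-\sigma)$. For the deterministic two-color urn the exponent is exact:
\[
-\infty<\limsup_{|t|\to\infty}|t|^{-1/\lambda}\log|\phi_r(t)|<0.
\]
\end{thm}

\begin{proof}
We have $\|A_{r,j}^Tt\|^{1/\sigma}=D_j^{(r)}\|t\|^{1/\sigma}$. So Corollary \ref{cor:rates}(b) and (F2) give everything except the lower bound.

In the two-color urn,
\[
\E[B_{n+1}\mid B_0,\ldots,B_n]=\Big(1+\frac{\lambda S}{1+nS}\Big)B_n+\xi_{2,1}.
\]
Let $g_n:=\prod_{i=0}^{n-1}(1+\lambda S/(1+iS))$, which is asymptotic to a positive multiple of $n^\lambda$. Then $(B_n-\E[B_n])/g_n$ is a martingale with increments bounded by a constant times $n^{-\lambda}$. Bound the conditional moment generating function of each increment either trivially or by Hoeffding's lemma. With Fatou's lemma this gives
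\[
\log\E[e^{sX_r}]\le\sum_{n\ge1}\big(C|s|n^{-\lambda}\big)\wedge\big(C|s|n^{-\lambda}\big)^2=\bo(|s|^{1/\lambda}),\qquad|s|\to\infty.
\]
So $\phi_r$ extends to an entire function with $\log|\phi_r(z)|\le C'(1+|z|^{1/\lambda})$. The indicator $\limsup_{x\to\infty}x^{-1/\lambda}\log|\phi_r(xe^{i\vartheta})|$ of a nonzero entire function with this growth is finite for every $\vartheta$ \cite[Lecture 8]{Lev96}. Take $\vartheta=0$.
\end{proof}

\section{Proofs}\label{sec:proofs}

We assume \eqref{B1}--\eqref{B3} up to the end of the proof of Theorem \ref{thm:rate}. A sequence $(t_k)$ \emph{escapes in direction} $\theta\in\Sph$ if $\|t_k\|\to\infty$ and $t_k/\|t_k\|\to\theta$. In that case $\|A^Tt_k\|\to\infty$ for every matrix $A$ with $A^T\theta\ne0$. Every unbounded sequence has a subsequence that escapes in some direction.

\begin{lem}\label{lem:basic}
{\rm(a)} Almost surely, $A_{r,j}\to0$ as $j\to\infty$. In particular, $J_r(t)$ is finite.

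{\rm(b)} $\Prob(J_r(t)=\emptyset)\to0$ as $\|t\|\to\infty$.

{\rm(c)} There are $p>0$ and $R_0\ge1$ such that $\Prob(|J_r(t)|\ge2)\ge p$ for all $r$ and $\|t\|\ge R_0$. Consequently, $\Prob(N_r(t)\ge2)\ge p$ for all $r$ and $t\ne0$.
\end{lem}

\begin{proof}
(a) The series in \eqref{DE} converges. So for almost every realization $(a_j)$ of $(A_{r,j})$ we have $a_jX^{(j)}_{\ell_r(j)}\to0$ almost surely. Suppose that $a_j\not\to0$. Then there are $\theta_j\in\Sph$ and a subsequence along which $\ell_r(j)=s$ is constant, $\|a_j^T\theta_j\|$ is bounded away from zero, and $u_j:=a_j^T\theta_j/\|a_j^T\theta_j\|$ tends to some $u\in\Sph$. Along it, $\langle u_j,X_s^{(j)}\rangle$ tends to $0$ almost surely and to $\langle u,X_s\rangle$ in law. This contradicts \eqref{B3}.

(b), (c) If $(t_k)$ escapes in direction $\theta$, then $\liminf_k|J_r(t_k)|\ge N_r(\theta)$. By Fatou's lemma, \eqref{B1} gives $\Prob(J_r(t_k)=\emptyset)\to0$, and \eqref{B2} gives $\liminf_k\Prob(|J_r(t_k)|\ge2)>0$. The claims on $J_r$ follow by passing to subsequences. Finally, $N_r(t)\ge|J_r(xt)|$ for all $x>0$.
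\end{proof}

We iterate \eqref{DE} on the tree $\bigcup_{n\ge0}\N^n$ of finite words, where $|v|$ denotes the length of $v$. Fix $r\in[m]$, and define types by $\tau(\varnothing):=r$ and $\tau(vj):=\ell_{\tau(v)}(j)$. Attach independent marks $((A^v_j)_{j\ge1},b^v)$ to the vertices, distributed as $((A_{\tau(v),j})_{j\ge1},b_{\tau(v)})$. Let $\F_n$ be generated by the marks with $|v|<n$. Let $L_\varnothing$ be the identity matrix and $L_{vj}:=L_vA_j^v$. We write $L_w^v$ for the corresponding products in the subtree rooted at $v$, so that $L_{vw}=L_vL_w^v$.

\begin{lem}\label{lem:tree}
There are random vectors $Y_0,Y_1,\ldots$, each with the law of $X_r$, such that
\begin{itemize}
\item[(a)] $\Prob(\{Y_{n'}\in\cdot\}\cap G)=\Prob(\{Y_n\in\cdot\}\cap G)$ for all $G\in\F_n$ and $n'\ge n$;
\item[(b)] $\big|\E[e^{i\langle t,Y_n\rangle}\mid\F_n]\big|\le\prod_{|v|=n}|\phi_{\tau(v)}(L_v^Tt)|$ almost surely, for each $t$.
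\end{itemize}
In particular,
\begin{align}\label{eq:product}
|\phi_r(t)|\le\E\Big[\prod_{|v|=n}|\phi_{\tau(v)}(L_v^Tt)|\Big],\qquad n\ge0.
\end{align}
\end{lem}

\begin{proof}
Take independent copies $X^v$ of $X_{\tau(v)}$, independent of the marks. Put $Y_n^v:=X^v$ for $|v|=n$, and $Y_n^v:=\sum_jA_j^vY_n^{vj}+b^v$ for $|v|<n$. By \eqref{DE} and backward induction, these series converge almost surely and $Y_n^v$ has the law of $X_{\tau(v)}$. Let $Y_n:=Y_n^\varnothing$. The family $(Y_{n'}^v)_{|v|=n}$ is independent of $\F_n$ and has the law of $(X^v)_{|v|=n}$. This proves (a).

Let $F$ be a finite subset of generation $n$. Then $Y_n-\sum_{v\in F}L_vX^v$ is the result of the same recursion with $X^v$ replaced by $0$ for $v\in F$, so it does not involve these variables. Integrating them out proves (b) with the product restricted to $F$. Now let $F$ increase to the whole generation.
\end{proof}

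Let $Z_n(t):=\#\{v:|v|=n,\ L_v^Tt\ne0\}$ and $Z_n^*:=\min_{t\ne0}Z_n(t)$. Outside one null set, \eqref{B1} holds at every vertex. Then $Z_n(t)$ is nondecreasing in $n$, and $Z_n^*\ge1$. Although \eqref{B2} concerns one direction at a time, it forces branching in all directions at once.

\begin{lem}\label{lem:branch}
Almost surely, $Z_n^*\to\infty$.
\end{lem}

\begin{proof}
For $|v|=n$ consider the subspace
\[
E_v:=\{t\in\R^d:L_w^Tt=0\text{ for all }w\ne v\text{ with }|w|=n\},
\]
and put $D_n:=\sum_{|v|=n}(\dim E_v)^2$. Then $D_0=d^2$, and $D_n=0$ if and only if $Z_n^*\ge2$.

By \eqref{B1}, $E_{vj}\subset E_v$. The sum of the spaces $E_{vj}$, $j\ge1$, is direct. Indeed, let $\sum_jt_j=0$ be a finite sum with $t_j\in E_{vj}$. Applying $L_{vj}^T$ gives $L_{vj}^Tt_j=0$, so $Z_{n+1}(t_j)=0$ and $t_j=0$. It follows that
\[
\sum_j(\dim E_{vj})^2\le(\dim E_v)^2,
\]
with strict inequality if every $E_{vj}$ is a proper subspace of $E_v$. In particular, $D_{n+1}\le D_n$.

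On $\{D_n>0\}$ choose $v$ and $t\in E_v\setminus\{0\}$ in an $\F_n$-measurable way. Then $L_v^Tt\ne0$. By Lemma \ref{lem:basic}(c), with conditional probability at least $p$ there are two indices $j$ with $L_{vj}^Tt\ne0$. In that case $t$ lies in no $E_{vj}$, so $D_{n+1}<D_n$. Thus $\E[D_n-D_{n+1}]\ge p\,\Prob(D_n>0)$, and $\sum_n\Prob(D_n>0)\le d^2/p$. Hence, almost surely, $Z_n^*\ge2$ for large $n$. The same holds simultaneously in all subtrees.

Suppose that $Z_n^*\ge K$ for an integer $K$. By compactness of $\Sph$ there is a finite subset $F$ of generation $n$ such that, for each $t\ne0$, at least $K$ vertices $v\in F$ have $L_v^Tt\ne0$. Applying the previous paragraph to the subtrees rooted in $F$ gives $Z_{n'}^*\ge2K$ for large $n'$. The lemma follows by induction.
\end{proof}

The next lemma replaces all assumptions on the size of the coefficients.

\begin{lem}\label{lem:contract}
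For $\theta\in\Sph$ let $U_n(\theta):=\#\{v:|v|=n,\ 0<\|L_v^T\theta\|<1\}$. Then $\E[U_n(\theta)]\to\infty$.
\end{lem}

\begin{proof}
We first show, by Esseen's argument for concentration functions \cite{Es66}, that
\begin{align}\label{eq:esseen}
\varepsilon_K:=\max_{s\in[m]}\sup_{\|u\|\ge1}\int_0^1|\phi_s(xu)|^K\,dx\longrightarrow0\qquad\text{as }K\to\infty.
\end{align}
Let $X'$ be the difference of two independent copies of $X_s$, so that $|\phi_s(t)|^2=\E[\cos\langle t,X'\rangle]$. There is $\delta>0$ with $\Prob(|\langle u,X'\rangle|>\delta)\ge\delta$ for all $u\in\Sph$, and hence for all $\|u\|\ge1$. Otherwise compactness would give $u\in\Sph$ with $\langle u,X'\rangle=0$ almost surely, contrary to \eqref{B3}.

Let $g_K(y):=\exp(-K\delta(1-\cos y)/2)$. The inequality $y\le e^{y-1}$ and Jensen's inequality give
\[
|\phi_s(xu)|^K\le\exp\Big(-\frac K2\,\E\big[1-\cos(x\langle u,X'\rangle)\big]\Big)\le\E\Big[g_K(x\langle u,X'\rangle)\Bigm||\langle u,X'\rangle|>\delta\Big].
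\]
By periodicity, $\int_0^1g_K(xy)\,dx\le(\frac1{2\pi}+\frac1\delta)\int_0^{2\pi}g_K$ whenever $|y|>\delta$. The last integral tends to $0$, which proves \eqref{eq:esseen}.

Let $c:=\int_0^1|\phi_r(x\theta)|\,dx>0$ and fix $K$ with $\varepsilon_K\le c/2$. Let $U_n'$ be the number of vertices in generation $n$ with $\|L_v^T\theta\|\ge1$. Integrate \eqref{eq:product} over $t=x\theta$, $0\le x\le1$. On $\{U_n'\ge K\}$, keep $K$ of these vertices and use H\"older's inequality. This yields $c\le\Prob(U_n'<K)+\varepsilon_K$, so $\Prob(U_n'<K)\ge c/2$ for all $n$. But $U_n(\theta)+U_n'=Z_n(\theta)\to\infty$ by Lemma \ref{lem:branch}. Hence $\liminf_n\Prob(U_n(\theta)\ge y)\ge c/2$ for every $y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:RL}]
\emph{Step 1: $|\phi_r(t)|<1$ for $t\ne0$.} The set $\Gamma_r:=\{t:|\phi_r(t)|=1\}$ is a closed subgroup of $\R^d$. By \eqref{B3} it contains no line, so it is discrete. If some $\Gamma_r$ is nontrivial, choose $r$ and $t\in\Gamma_r\setminus\{0\}$ with $\|t\|$ minimal among all types. By \eqref{eq:product}, almost surely $L_v^Tt\in\Gamma_{\tau(v)}$ for all $v$. Then $U_n(t/\|t\|)=0$ almost surely for all $n$, contrary to Lemma \ref{lem:contract}.

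\emph{Step 2: $\xi:=\lim_{x\to\infty}\psi(x)$ is less than $1$.} Suppose that $\xi=1$, and let
\[
\delta_k:=\min\{1-|\phi_s(t)|:s\in[m],\ 1\le\|t\|\le k\}.
\]
Then $\delta_k>0$ by Step 1, and $\delta_k\to0$. By Step 1 again, the minimizing points $t_k$ tend to infinity. Pass to a subsequence along which the minimizing type is a fixed $r$ and $(t_k)$ escapes in a direction $\theta$. By Lemma \ref{lem:contract} there are $n,K\in\N$ with $\E[U_n(\theta)\wedge K]>1$. Put
\[
Q_k:=K\wedge\#\{v:|v|=n,\ 1\le\|L_v^Tt_k\|\le\|t_k\|\}.
\]
Then $\liminf_kQ_k\ge U_n(\theta)\wedge K$, so $\liminf_k\E[Q_k]>1$. On the other hand, \eqref{eq:product} gives
\[
1-\delta_k\le\E\big[(1-\delta_k)^{Q_k}\big]\le1-\delta_k\E[Q_k]+K^2\delta_k^2.
\]
Thus $\E[Q_k]\le1+K^2\delta_k$, a contradiction.

\emph{Step 3.} Choose $r$ and a sequence $(t_k)$, escaping in some direction $\theta$, with $|\phi_r(t_k)|\to\xi$. By \eqref{eq:product} with $n=1$ and Fatou's lemma,
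\[
\xi\le\E\big[\xi^{N_r(\theta)\wedge2}\big]\le(1-p)\xi+p\xi^2.
\]
Since $\xi<1$, this forces $\xi=0$. Step 1 and continuity now give $\psi(1)<1$.
\end{proof}

The next proof combines two known devices. The recursion in Step 2 is of the kind used to find binary subtrees in Galton--Watson trees \cite{PD91}. Step 4 balances an approximation error against a smoothness estimate at each scale, in the spirit of \cite{FP10,DR14}.

\begin{proof}[Proof of Theorem \ref{thm:ac}]
Fix $0<\delta\le1/(12d^2)$. It suffices to show that the law of $X_r$ dominates an absolutely continuous measure of mass at least $1-2\delta$.

\emph{Step 1: regular vertices.} Given $k\in\N$ and $\varepsilon\in(0,1)$, call a vertex $v$ \emph{regular} if there are disjoint sets $F_1,F_2,F_3\subset\N^k$, each with at most $d$ elements, such that
\begin{align}\label{eq:regular}
\max_{w\in F_i}\|(L_w^v)^Tt\|\ge\varepsilon\|t\|\qquad\text{for all }t\in\R^d\text{ and }i=1,2,3.
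\end{align}
For regular $v$, let $(F_i(v))_{i\le3}$ be the first such triple in a fixed enumeration.

If $Z_k^*\ge2d+1$, then the kernels of the $L_w^T$, $w\in\N^k$, have trivial intersection even after any $2d$ of them are removed. A family of subspaces of $\R^d$ with trivial intersection has a subfamily of at most $d$ members with trivial intersection. Selecting three such subfamilies in turn shows that the root is regular for all sufficiently small $\varepsilon$. By Lemma \ref{lem:branch} we may therefore fix $k$, and then $\varepsilon$, such that a vertex of any type is regular with probability at least $1-\delta$.

\emph{Step 2: good vertices.} Every vertex is \emph{$0$-good}. A vertex $v$ is \emph{$(n+1)$-good} if it is regular and, for at least two indices $i\in\{1,2,3\}$, all vertices $vw$ with $w\in F_i(v)$ are $n$-good. Let $G_n$ be the event that the root is $n$-good. By induction, $G_n\in\F_{kn}$ and $G_{n+1}\subset G_n$.

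Let $\beta_n$ be the maximum of $\Prob(G_n^c)$ over the types of the root. Condition on $\F_k$ and suppose that the root is regular. The three events that $F_i(\varnothing)$ contains a vertex which is not $n$-good are then independent, and each has probability at most $d\beta_n$. Hence
\[
\beta_{n+1}\le\delta+3(d\beta_n)^2.
\]
Since $\beta_0=0$ and $12d^2\delta\le1$, it follows that $\beta_n\le2\delta$ for all $n$.

On $G_n$, for every $t$, at least $2^n$ vertices $v$ in generation $kn$ satisfy $\|L_v^Tt\|\ge\varepsilon^n\|t\|$. Indeed, for $n\ge1$, \eqref{eq:regular} provides two distinct $(n-1)$-good vertices $w$ in generation $k$ with $\|L_w^Tt\|\ge\varepsilon\|t\|$. Induction applies to their subtrees and the vectors $L_w^Tt$.

\emph{Step 3: a decreasing sequence of measures.} Let $\mu_n:=\Prob(\{Y_{kn}\in\cdot\}\cap G_n)$. Then $\mu_0$ is the law of $X_r$, and $\mu_{n+1}\le\mu_n$ by Lemma \ref{lem:tree}(a). So $\mu_n$ converges in total variation to a measure $\mu_\infty\le\mu_0$ of mass at least $1-2\delta$. By Lemma \ref{lem:tree}(b) and Step 2, the Fourier transforms satisfy
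\begin{align}\label{eq:high}
|\hat\mu_n(t)|\le\psi(1)^{2^n}\qquad\text{for }\|t\|\ge\varepsilon^{-n}.
\end{align}

\emph{Step 4: $\mu_\infty$ has a density.} Let $\omega$ be a real, even Schwartz function such that $0\le\hat\omega\le1$, $\hat\omega(t)=1$ for $\|t\|\le1$, and $\hat\omega(t)=0$ for $\|t\|\ge2$. Put $\omega_n(x):=\varepsilon^{-nd}\omega(x/\varepsilon^n)$ and $g_n:=\mu_n*\omega_n$. Then
\[
g_{n+1}-g_n=(\mu_{n+1}-\mu_n)*\omega_{n+1}+\mu_n*(\omega_{n+1}-\omega_n).
\]
The first term has $L^1$ norm at most $\|\omega\|_{L^1}\Prob(G_n\setminus G_{n+1})$, which is summable in $n$. The Fourier transform of the second term vanishes unless $\varepsilon^{-n}\le\|t\|\le2\varepsilon^{-n-1}$. By \eqref{eq:high} and Fourier inversion, its supremum norm is $\bo(\varepsilon^{-nd}\psi(1)^{2^n})$. This is summable too, because $\psi(1)<1$.

Hence $g_n$ converges in $L^1_{\mathrm{loc}}(\R^d)$ to a function $g$. If $h$ is continuous with compact support, then $h*\omega_n\to h$ uniformly, and so
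\[
\int hg\,dx=\lim_{n\to\infty}\int hg_n\,dx=\lim_{n\to\infty}\int(h*\omega_n)\,d\mu_n=\int h\,d\mu_\infty.
\]
Thus $g$ is a density of $\mu_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
By Lemma \ref{lem:basic}(a), the sequence $(\|A_{r,j}^T\theta\|)_{j\ge1}$ has a largest term $M_r(\theta)$ and a second largest term $S_r(\theta)\ge0$, and both are continuous in $\theta$. By \eqref{eq:product} and the monotonicity of $\psi$,
\begin{align}\label{eq:two}
\psi(x)\le\max_r\sup_{\theta\in\Sph}\E\big[\psi(xM_r(\theta))\,\psi(xS_r(\theta))\big].
\end{align}
The function
\[
Q(x):=\max_r\sup_{\theta\in\Sph}\E\big[M_r(\theta)^{-\eta}\psi(xS_r(\theta))\big]
\]
is nonincreasing. We claim that $Q(x_0)<1$ for some $x_0>0$. Let $x_k\to\infty$ and $\theta_k\to\theta$ in $\Sph$. By Proposition \ref{prop:RL}, almost surely
\[
\limsup_kM_r(\theta_k)^{-\eta}\psi(x_kS_r(\theta_k))\le M_r(\theta)^{-\eta}\Ind_{\{N_r(\theta)=1\}}.
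\]
Uniform integrability allows us to apply Fatou's lemma, so by \eqref{B4} the limit superior of the expectations is less than $1$. The claim follows by compactness of $\Sph$.

For $\varepsilon>0$ let $C_\varepsilon:=\sup_{x>0}x^\eta(\psi(x)-\varepsilon)_+$. This is finite because $\psi(x)\to0$. Inserting $\psi(y)\le C_\varepsilon y^{-\eta}+\varepsilon$ into the first factor in \eqref{eq:two} gives
\[
\psi(x)\le Q(x_0)C_\varepsilon x^{-\eta}+\varepsilon\qquad\text{for }x\ge x_0.
\]
Thus $C_\varepsilon\le\max(x_0^\eta,Q(x_0)C_\varepsilon)$, which implies $C_\varepsilon\le x_0^\eta$. Letting $\varepsilon\to0$ gives $\psi(x)\le(x_0/x)^\eta$. The remaining claims follow from (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $p$ and $R_0$ be as in Lemma \ref{lem:basic}. By Proposition \ref{prop:RL} there is $q\in[1/2,1)$ with $\psi(1)\le q^2$. Put $\zeta:=p(1-q)$. Choose $R\ge R_0$ such that $\psi(R)\le1/4$ and $\Prob(J_r(t)=\emptyset)\le q\zeta/2$ for all $r$ and $\|t\|\ge R$. For these $t$,
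\[
\E\big[q^{|J_r(t)|-1}\big]\le q^{-1}\Prob(J_r(t)=\emptyset)+1-\zeta\le1-\zeta/2.
\]
By admissibility there are $\delta,C>0$ with $\E[e^{\delta\Delta_r(t)}]\le C$ for all $r$ and $t$. For $0<c\le\delta$ and $y\ge0$, convexity gives $e^{cy}\le1+(c/\delta)e^{\delta y}$. Therefore, if $c$ is small enough,
\begin{align}\label{eq:gain}
\E\big[q^{|J_r(t)|-1}e^{c\Delta_r(t)}\big]\le1-\frac\zeta2+\frac{cC}{q\delta}\le1,\qquad\|t\|\ge R.
\end{align}
Decrease $c$ so that also $e^{-cH_r(t)}\ge q$ for all $r$ and $\|t\|\le R$. Put $\Phi_r:=q\,e^{-cH_r}$. Then
\begin{align}\label{eq:start}
|\phi_r(t)|\le q^2\le\Phi_r(t),\qquad1\le\|t\|\le R.
\end{align}
Moreover, the definition of $\Delta_r$ and \eqref{eq:gain} give
\begin{align}\label{eq:super}
\E\Big[\prod_{j\in J_r(t)}\Phi_{\ell_r(j)}(A_{r,j}^Tt)\Big]\le\Phi_r(t)\,\E\big[q^{|J_r(t)|-1}e^{c\Delta_r(t)}\big]\le\Phi_r(t),\qquad\|t\|\ge R.
\end{align}

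It remains to show that $u:=\max_r\sup_{\|t\|\ge1}(|\phi_r(t)|-\Phi_r(t))_+$ is zero. Fix $r$ and $t$ with $\|t\|>R$. For $j$ in the finite set $J:=J_r(t)$ let $x_j:=|\phi_{\ell_r(j)}(A_{r,j}^Tt)|$ and $y_j:=\Phi_{\ell_r(j)}(A_{r,j}^Tt)$. Replacing the factors $x_j$ by $x_j\wedge y_j$ one at a time shows that
\[
\prod_{j\in J}x_j-\prod_{j\in J}y_j\le\sum_{j\in J}(x_j-y_j)_+\prod_{i\in J\setminus\{j\}}x_i=:\Sigma.
\]
By \eqref{eq:start}, only indices with $\|A_{r,j}^Tt\|>R$ contribute to the sum. Let $n$ be their number.
\begin{itemize}
\item If $n\ge2$, then $\Sigma\le n4^{1-n}u\le qu$.
\item If $n\le1$, then $\Sigma\le u$. If in addition $|J|\ge2$, then $\Sigma\le qu$, since every $x_i$ is at most $q$.
\end{itemize}
So $\Sigma\le u$ always, and $\Sigma\le qu$ on $\{|J|\ge2\}$. Now \eqref{eq:product} and \eqref{eq:super} give
\[
|\phi_r(t)|-\Phi_r(t)\le\E[\Sigma]\le(1-\zeta)u.
\]
Together with \eqref{eq:start} this yields $u\le(1-\zeta)u$. Since $u\le1$, we conclude that $u=0$.
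\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
(a) Conditions \eqref{B1}--\eqref{B3} hold by Remark \ref{rem:compare}. We may assume $a<1$, and we put $w:=\log(1/a)$. Take $H_r(t):=(\log\|t\|)_+^2$, which vanishes on the unit ball. For $y:=\log\|t\|>0$, (A1) gives
\[
\Delta_r(t)\le\big(y^2-(y-w)_+^2-(y+\log\asec_r)_+^2\big)_+\le\big(2wy-(y+\log\asec_r)_+^2\big)_+.
\]
If $\asec_r>e^{-y/2}$, this is at most $(2wy-y^2/4)_+\le4w^2$. Otherwise it is at most $2wy$, and by (A2) this case has probability at most $Ce^{-\nu y/2}$. So $(H_r)$ is admissible with $\delta=\nu/(4w)$.

(b) Take $H_r:=H$. By \eqref{eq:conserve}, $\Delta_r(t)\le K_r\sup_{\|u\|\le1}H(u)$, so $(H_r)$ is admissible. The statements on densities follow from (F2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:opt}]
(a) The functions $H_r:=-\log\phi_r$ are continuous and nonnegative. Let $C$ bound them on the unit ball. Then
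\[
e^{\Delta_r(t)}\le1+\frac{e^{KC}}{\phi_r(t)}\prod_{j\le K}\phi_{\ell_r(j)}(A_{r,j}^Tt).
\]
Since $b_r=0$, the product has expectation $\phi_r(t)$. Hence $\E[e^{\Delta_r(t)}]\le1+e^{KC}$.

(b) Sufficiency is part of Theorem \ref{thm:smooth}. Conversely, write $X:=X_1$, $M:=M_1(1)$ and $N:=N_1(1)$. A smooth density of $X$ vanishes on $(-\infty,0]$, hence to infinite order at $0$. So $\E[X^{-\eta}]<\infty$ for all $\eta>0$. The right side $X'$ of \eqref{DE} is at most $M\sum_{j\le K}X^{(j)}$, and independence gives $\E[M^{-\eta}]<\infty$. Moreover, by \eqref{B2},
\[
\E[X^{-\eta}]>\E\big[(X')^{-\eta}\Ind_{\{N=1\}}\big]=\E\big[M^{-\eta}\Ind_{\{N=1\}}\big]\,\E[X^{-\eta}].
\]
This proves \eqref{B4}.

(c) Let $U$ be uniform on $[0,1]$ and consider
\[
X\stackrel d=\tfrac23X^{(1)}+\tfrac23UX^{(2)}.
\]
The weights are bounded and satisfy $\E[\sum_jA_{1,j}]=1$ and $\E[\sum_jA_{1,j}^2]=16/27<1$. So the martingale $\sum_{|v|=n}L_v$ is bounded in $L^2$. Its limit $W\ge0$ has mean $1$ and solves the equation. The product of $W$ and an independent standard Cauchy variable is another solution, with characteristic function $\phi(t)=\E[e^{-|t|W}]$. Conditions (A1)--(A5) hold for it. Since $\phi$ is positive and decreasing on $[0,\infty)$,
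\[
\phi(t)=\phi(2t/3)\,\E[\phi(2Ut/3)]\ge\phi(2t/3)\,\frac{\phi(1)}t,\qquad t\ge1.
\]
After $\bo(\log t)$ iterations the argument is below $1$, and the bound follows.
\end{proof}

\section{Conclusion and Remarks}\label{sec:concl}

Under \eqref{B1}--\eqref{B3} a density always exists, and the sizes of the coefficients affect only its regularity. These three conditions alone do not make the density bounded, as the limits of continuous time P\'olya urns show \cite{CPS11}. None of them can be omitted from Theorem \ref{thm:ac}.

{\bf Condition \eqref{B1}.} Suppose that $((A_{r,j})_{j\ge1},b_r)$ takes countably many values and that \eqref{B1} fails for $r$. For some value of positive probability, all ranges lie in a common hyperplane. Then $X_r$ charges an affine hyperplane. So \eqref{B1} is necessary for discrete coefficients.

{\bf Condition \eqref{B2}.} The equation $X\stackrel d=(X+2B)/3$, with $B$ an independent fair Bernoulli variable, is solved by the Cantor distribution. Conditions \eqref{B1} and \eqref{B3} hold here. If there are finitely many summands, it is enough that \eqref{B2} holds for some iterate of \eqref{DE}, since the iterate is a system of the same form.

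{\bf Condition \eqref{B3}.} Every absolutely continuous law is full. Under \eqref{B1} and \eqref{B2}, a solution is therefore absolutely continuous if and only if it is full.

{\bf Open problems.} Our general bounds ignore $b_r$, which may cause additional smoothing. We do not know the exact value of $\rho$ in Theorem \ref{thm:split}, even for Quicksort. It would also be natural to drop \eqref{B1} and to identify the singular part of the law when the coefficients fail to span with positive probability.

\end{document}
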